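\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\title{Normal Typicality for Entire Classes of Hamiltonians:
A Uniform Quantum Ergodic Theorem Without the Non-Resonance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\scp}[2]{\langle #1| #2 \rangle}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\decomp}{\mathscr{D}}
\newcommand{\class}{\mathscr{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cov}{\mathscr{N}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\maketitle

\begin{abstract}
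Von Neumann's quantum ergodic theorem starts from one Hamiltonian without
resonances on a $D$-dimensional energy shell. For most decompositions of the
shell into macro-spaces, every initial state then looks micro-canonical at
most times. We show that resonances can be allowed, and that a typical
decomposition serves all Hamiltonians of a large class simultaneously. The
class enters only through the metric entropy $\kappa$ of its set of
eigenvectors. All macro-states have the right probability, up to a relative
error $\varepsilon$ and outside a fraction $\delta'$ of the time, once the
macro-spaces have dimension of order $\kappa/(\varepsilon^2\delta')$. For the
class of all Hamiltonians with a given eigenbasis and multiplicities at most
$g$, this is $g\log(eD/g)/(\varepsilon^2\delta')$, and we prove a matching
lower bound. For macro-spaces of dimension proportional to $D$, uniform
normal typicality holds if and only if $\kappa=o(D)$. The main tool is a
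version of L\'evy's lemma that holds along every orbit and applies also to
nonlinear quantities such as entanglement entropy.
\end{abstract}

\section{Introduction}

Much current work on thermalization concerns an isolated quantum system in a
pure state. The earliest general result of this kind is von Neumann's quantum
ergodic theorem (QET) \cite{vN29}, which Goldstein, Lebowitz, Tumulka, and
Zangh\`\i\ have explained and put into a concise form
\cite[Theorem~1]{GLTZ10}. It describes a behavior known as \emph{normal
typicality} \cite{GLMTZa}. Let an energy shell of dimension $D$ be decomposed
into $n$ orthogonal macro-spaces of dimensions $d_\nu$. For most such
decompositions $\decomp$, and whatever the initial state $\psi_0$, the weight
of $\psi_t$ in the $\nu$-th macro-space stays near $d_\nu/D$ for most of the
time.

A central point of \cite{GLTZ10} is that the force of the QET lies in the
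order of its quantifiers. Since $\psi_0$ may be chosen with knowledge of
$\decomp$, states far from equilibrium are covered. The Hamiltonian $H$,
however, must be fixed beforehand, and its energy differences must all be
distinct:
\be\label{old}
\text{for all non-resonant }H:\ \text{for most }\decomp:\
\text{for all }\psi_0:\ \text{for most }t.
\ee
In this paper we prove a statement of the form
\be\label{new}
\text{for most }\decomp:\ \text{for all }H\in\class:\
\text{for all }\psi_0:\ \text{for most }t,
\ee
where $\class$ is a class of Hamiltonians that may have any number of
resonances. For example, $\class$ can consist of all non-degenerate
Hamiltonians with a given eigenbasis, so that the $D$ eigenvalues may be
chosen with knowledge of $\decomp$. It can also consist of all two-body
Hamiltonians of a spin system, with arbitrary couplings, whose degeneracies
are not too large.

The result improves on the QET already for a single non-resonant $H$. Apart
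from factors that depend on the tolerances, von Neumann needs
$d_\nu\gtrsim n^2\log D$, and the version with small relative errors in
\cite{GLMTZa} needs $d_\nu$ to be at least of order $\sqrt{D\log D}$. We
obtain small relative errors for $d_\nu\gtrsim\log D$, whatever $n$ is. We
also show that our condition cannot be improved in general and, for
macro-spaces of dimension proportional to $D$, determine exactly which
classes satisfy \eqref{new}.

Section~\ref{sec:summary} describes the setting and the results, and
Section~\ref{sec:compare} relates them to the literature. In
Section~\ref{sec:orbitproof} we prove the underlying concentration theorem,
and in Section~\ref{sec:qetproof} we deduce \eqref{new} from it.
Section~\ref{sec:lower} contains the proofs of optimality. The entropy
estimates for our examples are derived in Appendix~\ref{sec:entropy}.

\section{Summary of the Results}
\label{sec:summary}

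\subsection{Setting}

Let $\Hilbert$ be a complex Hilbert space of finite dimension $D\geq2$, with
unit sphere $\sphere$. We set $\hbar=1$, so that $\psi_t=e^{-iHt}\psi_0$. The
average of a function $F$ over the uniform distribution on $\sphere$ is
written $\av{F}$. The letters $C,c$ stand for positive universal constants
whose values may change from one occurrence to the next.

Fix positive integers $d_1,\ldots,d_n$ with sum $D$. A decomposition
$\decomp=\{\Hilbert_\nu\}$ consists of mutually orthogonal subspaces of these
dimensions, with projections $P_\nu$. The uniform distribution of $\decomp$
is obtained by putting $P_\nu=U^*P_\nu^0U$, where the $P^0_\nu$ belong to a
reference decomposition and $U$ is a Haar-distributed unitary. A property
holds for \emph{$(1-\delta)$-most} $\decomp$ (or $U$) if it holds on a set of
measure at least $1-\delta$. It holds for \emph{$(1-\delta')$-most} $t$ if
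the fraction of $[0,T]$ on which it holds has lower limit at least
$1-\delta'$ as $T\to\infty$.

\begin{defn}
The system $(H,\decomp,\psi_0)$ is \emph{$\varepsilon$-$\delta'$-normal} if,
for $(1-\delta')$-most $t$,
\be\label{normal}
\Bigl|\|P_\nu\psi_t\|^2-\frac{d_\nu}{D}\Bigr|<\varepsilon\,\frac{d_\nu}{D}
\quad\text{for all }\nu\,.
\ee
A decomposition $\decomp$ is \emph{$\varepsilon$-$\delta'$-normal for a class
$\class$} of Hamiltonians if this is so for every $H\in\class$ and every
$\psi_0\in\sphere$.
\end{defn}

Condition \eqref{normal} is normality ``in the strong sense'' of
\cite{GLMTZa}. It implies the condition used in \cite{vN29,GLTZ10}, since for
any nonzero macro-observable $A=\sum_\nu\alpha_\nu P_\nu$ it gives
\[
\Bigl|\scp{\psi_t}{A|\psi_t}-\frac{\tr A}{D}\Bigr|
<\varepsilon\sum_\nu|\alpha_\nu|\frac{d_\nu}{D}
\leq\varepsilon\sqrt{\frac{\tr A^2}{D}}\,.
\]

\subsection{Classes of Hamiltonians}

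For a non-empty set $\V\subseteq\sphere$ and $\eta>0$, let $\cov(\V,\eta)$ be
the least number of unit vectors such that every $v\in\V$, after
multiplication by a suitable phase, has distance at most $\eta$ from one of
them.

\begin{defn}
The \emph{entropy} of $\V$ is
\be\label{kappa}
\kappa(\V)=\log D+\inf_{\eta>0}\bigl(D\eta^2+\log\cov(\V,\eta)\bigr)\,.
\ee
For a non-empty class $\class$ of Hamiltonians, $\kappa(\class)$ is the
entropy of the set of all normalized eigenvectors of all members of $\class$.
\end{defn}

A degenerate eigenspace contributes its whole unit sphere to this set. The
numerical values of the energies play no role. The largest possible order of
$\kappa$ is $D$, and for many natural classes it is far smaller.

\begin{prop}\label{prop:examples}
Let $1\leq g\leq D$ be an integer.
\begin{itemize}
\item[(a)] Let $\class_g$ consist of all Hamiltonians that are diagonal in a
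given orthonormal basis $\{\phi_\alpha\}$ and whose eigenvalues have
multiplicity at most $g$. Then $\kappa(\class_g)\leq Cg\log(eD/g)$.
\item[(b)] Let $\class$ be contained in a $p$-dimensional real vector space
of self-adjoint operators, $p\geq1$, and let the eigenvalues of its members
have multiplicity at most $g$. Then $\kappa(\class)\leq C(p+g)\log D$.
\end{itemize}
\end{prop}

For an instance of (b), let $\Hilbert$ be the full Hilbert space of $N$
spins $\frac12$. The two-body Hamiltonians form a space of dimension
$O(N^2)$. Those with multiplicities at most $g$ therefore have
$\kappa\leq CN(N^2+g)$, to be compared with $D=2^N$.

\subsection{Statement of the Uniform Quantum Ergodic Theorem}

\noindent\textbf{Informal statement.} {\it If every macro-space has dimension
much larger than $\kappa(\class)$, then a typical decomposition is normal for
all Hamiltonians in $\class$ and all initial states at once.}

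\begin{thm}[Uniform QET]\label{thm:qet}
Let $\class$ be any non-empty class of Hamiltonians on $\Hilbert$, and let
$0<\varepsilon,\delta,\delta'<1$. If
\be\label{cond}
\min_\nu d_\nu\geq
C\,\frac{\kappa(\class)+\log(1/\delta)}{\varepsilon^2\delta'}\,,
\ee
then $(1-\delta)$-most $\decomp$ are $\varepsilon$-$\delta'$-normal for
$\class$.
\end{thm}

The typicality statement in \cite[Theorem~1]{GLTZ10} concerns one
non-resonant $H$ and the weaker notion of normality, and it assumes
\[
\max\Bigl(C_1,\frac{10n^2}{\varepsilon^2\delta'\delta}\Bigr)\log D
<d_\nu<D/C_1
\]
with a universal $C_1$. Such an $H$ lies in a class $\class_1$, for which
$\kappa\leq2\log D$. Thus, up to the value of the constant,
Theorem~\ref{thm:qet} contains that statement. It also removes the factor
$n^2$ and the upper bound on $d_\nu$, and it makes the dependence on
$1/\delta$ logarithmic.

For the classes $\class_g$, the dependence of \eqref{cond} on $D$, $g$,
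$\varepsilon$, and $\delta'$ is the true one.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $n\geq2$, $0<\varepsilon\leq1/4$, and $\sqrt{g/D}\leq\delta'\leq1/30$. If
\[
\min_\nu d_\nu\leq c\,\frac{g\log(eD/g)}{\varepsilon^2\delta'}\,,
\]
then $(1-2e^{-c\sqrt D})$-most $\decomp$ fail to be
$\varepsilon$-$\delta'$-normal for $\class_g$.
\end{thm}

For large macro-spaces, the entropy decides the question for every class.

\begin{thm}[Criterion]\label{thm:iff}
Consider a sequence of Hilbert spaces with $D\to\infty$, with non-empty
classes $\class^{(D)}$ of Hamiltonians. Suppose that $n\geq2$ and
$\min_\nu d_\nu\geq\gamma D$ for a fixed $\gamma>0$. The following are
equivalent.
\begin{itemize}
\item[(i)] For all $0<\varepsilon,\delta,\delta'<1$ and all sufficiently
large $D$, $(1-\delta)$-most $\decomp$ are $\varepsilon$-$\delta'$-normal for
$\class^{(D)}$.
\item[(ii)] $\kappa(\class^{(D)})/D\to0$.
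\end{itemize}
\end{thm}

\subsection{Concentration Along Every Orbit}

By L\'evy's lemma, a Lipschitz function on $\sphere$ is close to its average
at most points. The next theorem, from which we derive
Theorem~\ref{thm:qet}, says that after a typical rotation this is also true
at most points of \emph{each orbit}.

\begin{thm}\label{thm:orbit}
Let $F:\sphere\to\mathbb{R}$ satisfy $|F(\psi)-F(\psi')|\leq\|\psi-\psi'\|$,
let $\V\subseteq\sphere$ be non-empty, and let $0<\delta<1$. Then
$(1-\delta)$-most unitaries $U$ have the following property. Whenever
\be\label{orbit}
\psi_t=\sum_{j=1}^r c_j\,e^{-iE_jt}\,v_j
\ee
with orthonormal $v_1,\ldots,v_r\in\V$, real $E_j$, and $\sum_j|c_j|^2=1$,
one has for every $T>0$
\be\label{orbitbound}
\frac1T\int_0^T\bigl(F(U\psi_t)-\av{F}\bigr)^2\,dt
\leq C\,m\,\frac{\kappa(\V)+\log(1/\delta)}{D}\,.
\ee
Here $m$ is the largest number of indices $j$ for which $E_j$ lies in one
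closed interval of length $1/T$.
\end{thm}

Let $\V$ be the set of normalized eigenvectors of a class $\class$.
Projecting $\psi_0$ to the eigenspaces of $H\in\class$ puts $\psi_t$ into the
form \eqref{orbit} with distinct $E_j$. Hence $m=1$ for all large $T$.

The function $F$ need not be the expectation value of an observable. As an
illustration, take $N$ spins $\frac12$, and let $S_A(\psi)$ be the
entanglement entropy of a subset $A$ of the spins. Its average $\av{S_A}$ is
the Page value \cite{Page}.

\begin{cor}\label{cor:page}
For $(1-\delta)$-most orthonormal bases of $(\mathbb{C}^2)^{\otimes N}$,
every non-degenerate Hamiltonian with this eigenbasis and every initial state
satisfy
\[
\limsup_{T\to\infty}\frac1T\int_0^T\max_A
\bigl(S_A(\psi_t)-\av{S_A}\bigr)^2\,dt
\leq CN^2\,\frac{N+\log(1/\delta)}{2^N}\,.
\]
\end{cor}

\section{Comparison With Earlier Work}
\label{sec:compare}

\subsection{The Role of Resonances}

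Von Neumann's argument has two steps. If there are no resonances, the time
average of $(\|P_\nu\psi_t\|^2-d_\nu/D)^2$ is at most
\be\label{vNF}
\max_{\alpha\neq\beta}|\scp{\phi_\alpha}{P_\nu|\phi_\beta}|^2
+\max_\alpha\Bigl(\scp{\phi_\alpha}{P_\nu|\phi_\alpha}
-\frac{d_\nu}{D}\Bigr)^2\,,
\ee
where the $\phi_\alpha$ are the eigenvectors of $H$. He then shows that
\eqref{vNF} is typically $O(D^{-1}\log D)$.

With resonances, the first step is false. Let $D$ be an odd prime, let
$E_\alpha=\alpha$ for $0\leq\alpha<D$, and put
$f_s=D^{-1/2}\sum_\alpha e^{-2\pi i\alpha s/D}\phi_\alpha$. Let $\Hilbert_1$
be spanned by the $f_s$ with $s$ a nonzero square modulo $D$, and let
$\Hilbert_2=\Hilbert_1^\perp$. The second term of \eqref{vNF} vanishes. The
first is at most $1/D$, because a quadratic Gauss sum has modulus $\sqrt D$.
Yet the state $\psi_0=f_0$ reaches $f_s$ at time $2\pi s/D$, and is within
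distance $1/4$ of it for a time $1/(4D)$ before and after. So for a fraction
$1/(4\pi)$ of the time, $\|P_1\psi_t\|^2$ is either at most $1/16$ or at
least $15/16$. Our results therefore cannot be obtained by estimating
\eqref{vNF}.

\subsection{Related Research}

Small relative errors were first obtained in \cite{GLMTZa}. There
\eqref{vNF} has to be smaller than $\varepsilon^2\delta'd_\nu^2/(nD^2)$,
which explains the scale $\sqrt{D\log D}$ mentioned above. Reimann
\cite{Rei15} used L\'evy's lemma to bound the matrix elements. This extended
the QET to arbitrary observables and gave an exponentially small exceptional
set. Both works treat one non-resonant Hamiltonian. Asadi, Bakhshinezhad, and
Rezakhani \cite{ABR} allow resonances, but their sufficient condition
deteriorates with the multiplicity of the resonances. The equilibration
bounds of \cite{SF12,TTV22} likewise grow with the degeneracy of the energy
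gaps.

Resonances were known to be harmless in two situations. The first is that one
macro-space has nearly all dimensions and one only asks that its complement
carry little weight. It then suffices to bound the time average of that
weight, as was done for all initial states in \cite{GLMTZb} and, over finite
times, in \cite{GHT}. See \cite{Vik26} for a recent criterion covering most
states of an ensemble. The second situation is that $\psi_0$ is fixed before
the random choice is made \cite{MRA,Mal14}. We know of no earlier result that
is uniform over a class of Hamiltonians as in \eqref{new}, or that controls a
general Lipschitz function along all orbits.

Uniform concentration of a Lipschitz function on a randomly rotated set of
small entropy is familiar from Dvoretzky's theorem \cite{Mil71,Sch06} and its
applications to entanglement \cite{HLW}. It covers the case $r=1$ of
Theorem~\ref{thm:orbit}. It does not cover the general case, because the
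orbits \eqref{orbit} can fill the entire sphere. Our proof borrows three
further ideas. These are the use of the Fej\'er kernel as in the large sieve
\cite{Mon78}, the grouping of coefficients in order of decreasing size as in
compressed sensing \cite{CRT}, and a step-by-step modification of a random
object in the spirit of Marton's coupling argument \cite{Mar86}.

Like the QET, our theorems concern uniformly distributed decompositions and
prove nothing about a particular physical one. Such decompositions are known
to give unrealistically fast relaxation \cite{GHT}. The more structured
ensembles studied in \cite{TTV23} are not covered here.

\section{Proof of Concentration Along Every Orbit}
\label{sec:orbitproof}

We first sample time in such a way that each energy can be replaced by one of
$D^4$ angles. We then show that, for a typical $U$, the vectors $Uv_j$ of any
orbit can be moved slightly so that the orbit becomes about as well behaved
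as a randomly rotated one. The vectors are treated in order of decreasing
$|c_j|$, and the first $k$ of them are moved by a total squared distance of
order $k\kappa/D$.

\subsection{Preliminaries}

A \emph{$k$-frame} is an ordered orthonormal system $X=(x_1,\ldots,x_k)$, and
$X^\perp$ is the orthogonal complement of its span. For two $k$-tuples of
vectors we write $\|X-Y\|_2^2=\sum_j\|x_j-y_j\|^2$. A \emph{random extension}
of $X$ is obtained by appending a uniformly distributed frame in $X^\perp$.

We use the following inequality \cite[Corollary~17]{MM13}. If $U$ is
Haar-distributed on the unitary group in dimension $M$, and $f$ is real and
1-Lipschitz for the Hilbert--Schmidt norm, then
\be\label{conc}
\PPP\bigl(f(U)\geq\EEE f+u\bigr)\leq e^{-Mu^2/12}\qquad(u\geq0)\,.
\ee
Taking the first columns of $U$, we get the same bound for uniformly
distributed frames and unit vectors. Two consequences will be needed. First,
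if $f_1,\ldots,f_k$ are 1-Lipschitz on $\sphere$, then
\be\label{max}
\bigl\langle\max_i(f_i-\av{f_i})^2\bigr\rangle
\leq\int_0^\infty\min(1,2ke^{-Du/12})\,du=\frac{12(1+\log 2k)}{D}\,.
\ee
In particular, each $f_i$ has variance at most $24/D$. Second, let $Z$ be a
uniformly distributed frame in dimension $M$, and let $\mathscr{G}$ be a
closed set of frames with probability at least $\beta>0$. Then
\be\label{blowup}
\PPP\Bigl(\mathrm{dist}(Z,\mathscr{G})>\sqrt{12/M}\,
\bigl(\sqrt{\log(1/\beta)}+\sqrt u\bigr)\Bigr)\leq e^{-u}\,.
\ee
Indeed, \eqref{conc} applied to $-\mathrm{dist}(\cdot,\mathscr{G})$ shows
that the mean distance is at most $\sqrt{12\log(1/\beta)/M}$. A second
application gives \eqref{blowup}.

\begin{lem}\label{lem:rotate}
For any $k$-frames $X,Y$ there is a unitary map $R:X^\perp\to Y^\perp$ such
that $\|RZ-Z\|_2\leq\sqrt2\,\|X-Y\|_2$ for every frame $Z$ in $X^\perp$.
\end{lem}

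\begin{proof}
Let $\Pi$ be the projection to $Y^\perp$. The singular value decomposition of
its restriction to $X^\perp$ provides orthonormal bases $\{e_i\}$ of
$X^\perp$ and $\{e_i'\}$ of $Y^\perp$ with $\Pi e_i=\sigma_ie_i'$ and
$0\leq\sigma_i\leq1$. Set $Re_i=e_i'$. The squared Hilbert--Schmidt norm of
$R-1$ on $X^\perp$ is
\[
2\sum_i(1-\sigma_i)\leq2\sum_i(1-\sigma_i^2)
=2\sum_{i,j}|\scp{y_j}{e_i}|^2
=2\sum_{i,j}|\scp{y_j-x_j}{e_i}|^2\leq2\|X-Y\|_2^2\,.\qedhere
\]
\end{proof}

\subsection{Reduction to Discrete Orbits}

Fix $\eta>0$ and a net of $\cov=\cov(\V,\eta)$ unit vectors as in the
definition of $\cov(\V,\eta)$. Put $L=D^2$ and $Q=D^4$. For integers $|s|<L$
let $w_s=(1-|s|/L)/L$. These weights have sum 1, and
\[
K(\theta)=\sum_sw_se^{is\theta}
=\Bigl(\frac{\sin(L\theta/2)}{L\sin(\theta/2)}\Bigr)^2
\]
satisfies $0\leq K\leq1$ and $|K'|\leq L$. Its mean over a period is $1/L$.

By a \emph{discrete orbit} we mean an expression
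\be\label{discrete}
\chi_s=\sum_{j=1}^ra_j\,e^{-is\theta_j}\,v_j\qquad(|s|<L)
\ee
with the following properties. The $v_j$ are orthonormal, and each lies
within $\eta$ of a specified net point $\zeta_j$. Both $\theta_j$ and
$\arg a_j$ are multiples of $2\pi/Q$, taken modulo $2\pi$. The $|a_j|^2$ are
positive multiples of $1/Q$ with sum 1, and $|a_1|\geq\ldots\geq|a_r|$. The
triple $(a_j,\theta_j,\zeta_j)$ is the \emph{label} of the $j$-th term. There
are at most $Q^3\cov=D^{12}\cov$ possible labels.

Let $B=\max_j\sum_{j'}K(\theta_j-\theta_{j'})$. For arbitrary vectors
$z_1,\ldots,z_r$,
\be\label{bessel}
\sum_sw_s\Bigl\|\sum_je^{-is\theta_j}z_j\Bigr\|^2
=\sum_{j,j'}K(\theta_j-\theta_{j'})\scp{z_j}{z_{j'}}
\leq B\sum_j\|z_j\|^2\,,
\ee
since $2|\scp{z_j}{z_{j'}}|\leq\|z_j\|^2+\|z_{j'}\|^2$.

\begin{lem}\label{lem:sample}
Let $\psi_t$, $T$, and $m$ be as in Theorem~\ref{thm:orbit}. There is
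$\tau\in[2T/L,4T/L]$ such that, for every real $t_0$, some discrete orbit
with $B\leq17m$ satisfies
\[
\|\psi_{t_0+s\tau}-\chi_s\|\leq3/D\quad\text{for all }|s|<L\,.
\]
\end{lem}

\begin{proof}
Write $\omega=E_j-E_{j'}$. Call the pair $(j,j')$ \emph{near} if
$|\omega|\leq\pi L/(4T)$, and \emph{far} otherwise. For a near pair and any
$\tau$ in the given range, $|\omega|\tau\leq\pi$, and hence
$K(\omega\tau)\leq\min(1,\pi^2/(4\omega^2T^2))$. For fixed $j$ and each
integer $k\geq0$, at most $2m$ indices $j'$ have $k\leq|\omega|T<k+1$. The
sum of $K(\omega\tau)$ over the $j'$ near $j$ is thus at most
\[
2m\Bigl(2+\frac{\pi^2}{4}\sum_{k\geq2}k^{-2}\Bigr)\leq8m\,.
\]
For a far pair, $\omega\tau$ sweeps out an interval of length
$\lambda>\pi/2$ as $\tau$ runs through its range. The mean of $K(\omega\tau)$
over $\tau$ is then at most $(1+2\pi/\lambda)/L\leq5/L$. There are at most
$D^2=L$ pairs, so for some $\tau$ all far pairs together contribute at most
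5. For this $\tau$,
\be\label{rowsum}
\max_j\sum_{j'}K(E_j\tau-E_{j'}\tau)\leq8m+5\,.
\ee

Multiply each $v_j$ by a phase that brings it within $\eta$ of the net.
Absorb the inverse phase and the factor $e^{-iE_jt_0}$ into $c_j$. Rounding
down the partial sums of the $|c_j|^2$ to multiples of $1/Q$ yields numbers
$|a_j|^2$ with sum 1 and $\bigl||a_j|^2-|c_j|^2\bigr|\leq1/Q$. In particular
$(|a_j|-|c_j|)^2\leq1/Q$. Round $\arg c_j$ and $E_j\tau$ to the nearest
multiples of $2\pi/Q$ to obtain $\arg a_j$ and $\theta_j$. The resulting
change of $\psi_{t_0+s\tau}$ has norm at most $\sqrt{D/Q}+\pi L/Q\leq3/D$.
The left side of \eqref{rowsum} changes by at most $2\pi DL/Q\leq4$. Finally,
delete the terms with $a_j=0$ and reorder the others. This does not increase
$B$, so $B\leq8m+9\leq17m$.
\end{proof}

\subsection{Concentration for Discrete Orbits}

\begin{lem}\label{lem:core}
Let $\Lambda=\log(D^{14}\cov/\delta)$ and $\rho=\sqrt{\Lambda/D}$. For
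$(1-\delta)$-most $U$, every discrete orbit satisfies
\[
\Bigl(\sum_sw_s\bigl(F(U\chi_s)-\av{F}\bigr)^2\Bigr)^{1/2}
\leq\sqrt{\frac{24e}{D}}+4\sqrt B\,(8\eta+31\rho)\,.
\]
\end{lem}

\begin{proof}
We fix the number $r$ of terms and allow an exceptional set of measure
$\delta/D$. Summing over $r\leq D$ then gives the lemma.

Let $\ell\geq0$ be the least integer with $16^\ell\geq r$ or $16^\ell>D/2$.
Put $k_{-1}=0$, $k_l=16^l$ for $0\leq l<\ell$, and $k_\ell=r$. The $k_l$
increase strictly, so $\ell+1\leq D$. Moreover,
\be\label{blocks}
k_l\leq2\cdot16^l\quad\text{and}\quad D-k_{l-1}\geq D/2
\qquad(0\leq l\leq\ell)\,.
\ee
The indices $k_{l-1}<j\leq k_l$ form the $l$-th \emph{block}. A \emph{word of
level $l$} is the list of the first $k_l$ labels of some discrete orbit with
$r$ terms. Its \emph{parent} is the list of the first $k_{l-1}$ labels. There
are at most $(D^{12}\cov)^{k_l}$ words of level $l$.

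\medskip\noindent\emph{Step 1: A deterministic frame for each word.}
We attach a $k_l$-frame $V^l$ to every word of level $l$, starting from the
empty frame $V^{-1}$. Given the frame $V^{l-1}$ of the parent, append a frame
in $(V^{l-1})^\perp$ that is as close as possible, in $\|\cdot\|_2$, to the
tuple of net points $\zeta_j$ of the $l$-th block. We claim that every
discrete orbit beginning with this word satisfies
\be\label{ref}
\Delta_l:=\|V^l-(v_1,\ldots,v_{k_l})\|_2\leq8\eta\,4^l\,.
\ee
By Lemma~\ref{lem:rotate}, there is a frame in $(V^{l-1})^\perp$ within
$\sqrt2\Delta_{l-1}$ of the $v_j$ of the $l$-th block, and hence within
$\sqrt2\Delta_{l-1}+\eta\sqrt{k_l}$ of the $\zeta_j$. The appended frame is
at least as close to the $\zeta_j$. So it is within
$\sqrt2\Delta_{l-1}+2\eta\sqrt{k_l}$ of the $v_j$. By \eqref{blocks},
\[
\Delta_l\leq(1+\sqrt2)\Delta_{l-1}+2\sqrt2\,\eta\,4^l\,,
\]
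and \eqref{ref} follows by induction from $\Delta_{-1}=0$.

\medskip\noindent\emph{Step 2: The expected error given a word.}
For a discrete orbit and an $r$-frame $Y$, put
\[
\Psi(Y)=\sum_sw_s\Bigl(F\Bigl(\sum_{j=1}^ra_je^{-is\theta_j}y_j\Bigr)
-\av{F}\Bigr)^2\,.
\]
For a $k_l$-frame $Y$, let $\Psi_l(Y)$ be the mean of $\Psi$ over the random
extensions of $Y$ to an $r$-frame. This is a continuous function of $Y$. We
have $\Psi_\ell=\Psi$, and $\Psi_{l-1}(Y)$ is the mean of $\Psi_l$ over the
random extensions of $Y$ to a $k_l$-frame.

The key point is that \emph{the function $\Psi_l$ depends on the orbit only
through its word of level $l$}. Indeed, for each fixed $s$, the random vector
$\sum_{j>k_l}a_je^{-is\theta_j}y_j$ is uniformly distributed on the sphere in
$Y^\perp$ of radius $(1-\sum_{j\leq k_l}|a_j|^2)^{1/2}$, whatever the later
labels are. For the same reason, $\Psi_{-1}$ is the variance of $F$, so that
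$\Psi_{-1}\leq24/D$.

\medskip\noindent\emph{Step 3: Modifying one block at a time.}
Call a $k_l$-frame $X$ \emph{admissible} for a word of level $l$ if there is
a $k_l$-frame $Y$ with
\be\label{adm}
\Psi_l(Y)\leq\Bigl(1+\frac1D\Bigr)^{l+1}\frac{24}{D}
\quad\text{and}\quad
\sum_{j\leq k_i}\|x_j-y_j\|^2\leq(31\rho\,4^i)^2
\ \text{ for }0\leq i\leq l\,.
\ee
The admissible frames form a compact set, and the empty frame is admissible
at level $-1$. We claim that if $X$ is admissible for the parent of a word of
level $l$, then a random extension $(X,Z)$ is admissible for that word with
probability at least $1-e^{-k_l\Lambda}$.

To see this, fix a frame $Y$ that shows $X$ to be admissible. Let
$\mathscr{G}$ be the set of $(k_l-k_{l-1})$-frames $Z'$ in $Y^\perp$ with
$\Psi_l(Y,Z')\leq(1+1/D)^{l+1}\,24/D$. By Step 2 and Markov's inequality,
$\mathscr{G}$ has probability at least $1/(D+1)$. Take $R$ from
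Lemma~\ref{lem:rotate}. Then $RZ$ is a uniformly distributed frame in
$Y^\perp$, a space of dimension at least $D/2$. By \eqref{blowup}, with
probability at least $1-e^{-k_l\Lambda}$ there is $Z'\in\mathscr{G}$ with
\[
\|RZ-Z'\|_2\leq\sqrt{24/D}\,\bigl(\sqrt{\log(D+1)}+\sqrt{k_l\Lambda}\bigr)
\leq12\rho\,4^l\,.
\]
In that case
\[
\|(X,Z)-(Y,Z')\|_2\leq(1+\sqrt2)\,31\rho\,4^{l-1}+12\rho\,4^l
\leq31\rho\,4^l\,.
\]
The conditions in \eqref{adm} with $i<l$ involve only $X$ and $Y$, and so
they still hold. This proves the claim.

Now let $U$ be Haar-distributed and fix a word of level $l$. Conditionally on
$UV^{l-1}$, the frame $UV^l$ is a random extension of $UV^{l-1}$. Hence the
event that $UV^{l-1}$ is admissible for the parent while $UV^l$ is not
admissible for the word has probability at most $e^{-k_l\Lambda}$. The union
of these events over all words has probability at most
\[
\sum_{l=0}^\ell\bigl(D^{12}\cov e^{-\Lambda}\bigr)^{k_l}
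=\sum_{l=0}^\ell(\delta/D^2)^{k_l}\leq\delta/D\,.
\]
Outside this union, induction on the level shows that $UV^l$ is admissible
for every word.

\medskip\noindent\emph{Step 4: Adding up the modifications.}
Fix such a $U$ and any discrete orbit with $r$ terms. Let $Y$ be as in
\eqref{adm} for $X=UV^\ell$. Then $\Psi(Y)\leq24e/D$. Put $b=8\eta+31\rho$.
Since $V^l$ is the initial part of $V^\ell$, \eqref{ref} and \eqref{adm} give
$\sum_{j\leq k_l}\|Uv_j-y_j\|^2\leq b^216^l$ for all $l$. An index $k$ in the
$l$-th block satisfies $k\geq16^{l-1}$, and therefore
\[
\sum_{j\leq k}\|Uv_j-y_j\|^2\leq16b^2k\qquad(1\leq k\leq r)\,.
\]
The $|a_j|$ are non-increasing. Summation by parts, with $a_{r+1}=0$, yields
\[
\sum_j|a_j|^2\|Uv_j-y_j\|^2
\leq16b^2\sum_k\bigl(|a_k|^2-|a_{k+1}|^2\bigr)k=16b^2\,.
\]
By \eqref{bessel} with $z_j=a_j(Uv_j-y_j)$,
\[
\sum_sw_s\Bigl\|U\chi_s-\sum_ja_je^{-is\theta_j}y_j\Bigr\|^2\leq16Bb^2\,.
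\]
The lemma follows from the Lipschitz property of $F$ and the triangle
inequality in $\ell^2(w)$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Choose $\eta$ with $D\eta^2+\log\cov(\V,\eta)\leq\kappa(\V)$. Let $U$ satisfy
the conclusion of Lemma~\ref{lem:core}. Given $\psi_t$ and $T$, take $\tau$
from Lemma~\ref{lem:sample} and put $h(t)=(F(U\psi_t)-\av{F})^2$. We have
$(\lfloor L/2\rfloor+1)\tau\geq T$, and $w_s\geq1/(2L)$ for $0\leq s\leq L/2$.
Thus
\[
\frac1T\int_0^Th(t)\,dt
\leq\frac1T\int_0^\tau\sum_{s=0}^{\lfloor L/2\rfloor}h(t_0+s\tau)\,dt_0
\leq8\sup_{t_0}\sum_sw_s\,h(t_0+s\tau)\,.
\]
By Lemmas~\ref{lem:sample} and \ref{lem:core}, the right side is at most
\[
8\Bigl(\frac3D+\sqrt{\frac{24e}{D}}+4\sqrt{17m}\,(8\eta+31\rho)\Bigr)^2
\leq Cm\,\frac{D\eta^2+\Lambda}{D}\,.
\]
Since $D\eta^2+\Lambda\leq15\kappa(\V)+\log(1/\delta)$, this is
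\eqref{orbitbound}.
\end{proof}

\section{Proof of the Uniform Quantum Ergodic Theorem}
\label{sec:qetproof}

\begin{proof}[Proof of Theorem~\ref{thm:qet}]
Put $q_\nu=d_\nu/D$, $f_\nu(\psi)=\|P^0_\nu\psi\|$, and
\[
F=\max_\nu\bigl|f_\nu-\sqrt{q_\nu}\bigr|\,.
\]
The $f_\nu$ and $F$ are 1-Lipschitz. Since $\av{f_\nu^2}=q_\nu$, we have
$0\leq\av{f_\nu}\leq\sqrt{q_\nu}$, and so
\[
\bigl(\sqrt{q_\nu}-\av{f_\nu}\bigr)^2\leq q_\nu-\av{f_\nu}^2\leq24/D\,.
\]
Together with \eqref{max} and $n\leq D$, this gives
$\av{F}^2\leq C(\log D)/D$.

Apply Theorem~\ref{thm:orbit} to $F$ and the set of normalized eigenvectors
of $\class$, and note that $f_\nu(U\psi)=\|P_\nu\psi\|$. For
$(1-\delta)$-most $\decomp$, every $H\in\class$ and every $\psi_0$ satisfy
\[
\frac1T\int_0^T\max_\nu\bigl(\|P_\nu\psi_t\|-\sqrt{q_\nu}\bigr)^2\,dt
\leq C\,\frac{\kappa(\class)+\log(1/\delta)}{D}
\]
as soon as $1/T$ is less than all gaps between distinct eigenvalues of $H$.
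If the constant in \eqref{cond} is large enough, the right side is at most
$\delta'\varepsilon^2\min_\nu q_\nu/9$. By Markov's inequality, outside a
fraction $\delta'$ of $[0,T]$ we have
$\bigl|\|P_\nu\psi_t\|-\sqrt{q_\nu}\bigr|<\varepsilon\sqrt{q_\nu}/3$ for all
$\nu$. At these times
\[
\bigl|\|P_\nu\psi_t\|^2-q_\nu\bigr|
<\frac\varepsilon3\Bigl(2+\frac\varepsilon3\Bigr)q_\nu<\varepsilon q_\nu\,.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:page}]
The entanglement entropy (in bits) of a subsystem of dimension $d\geq3$ has
Lipschitz constant at most $\sqrt8\log_2d$ \cite[Lemma~III.2]{HLW}. A single
spin is covered by embedding $\mathbb{C}^2$ in $\mathbb{C}^3$. Hence
$F=\max_A|S_A-\av{S_A}|/(CN)$ is 1-Lipschitz, and $\av{F}^2\leq CN/2^N$ by
\eqref{max}. Apply Theorem~\ref{thm:orbit} with $\V$ a fixed orthonormal
basis, so that $\kappa(\V)\leq2\log D$. The basis $U\V$ is uniformly
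distributed. Every orbit of a non-degenerate Hamiltonian with this eigenbasis
has the form $U\psi_t$, with $\psi_t$ as in \eqref{orbit} and distinct $E_j$.
\end{proof}

\section{Proofs of Optimality}
\label{sec:lower}

In this section $P$ is the projection to a smallest macro-space, $d$ is its
rank, and $q=d/D$. Since $n\geq2$, we have $q\leq1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We find a few basis vectors whose span contains a state violating
\eqref{normal}, and choose their energies so that this state recurs often.
Let $\mu=\lfloor1/(13\delta')\rfloor\geq2$ and $k=\mu g$. By the assumptions
on $\delta'$,
\be\label{krange}
\frac{g}{26\delta'}\leq k\leq\frac{\sqrt{gD}}{13}\leq\frac{D}{390}\,.
\ee
Put $\lambda=\scp{\phi_1}{P|\phi_1}$. Almost surely
$P\phi_1=\lambda\phi_1+\sqrt{\lambda(1-\lambda)}\,\xi$ with $0<\lambda<1$,
and $\xi$ is uniformly distributed on the unit sphere of $\phi_1^\perp$.

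Write $\xi=z/\|z\|$, where $z$ has $D'=D-1$ independent standard complex
Gaussian coordinates, and put $k'=k-1$. The number of coordinates with
$|z_\alpha|^2\geq\frac12\log(D'/k')$ is binomial with mean
$\sqrt{k'D'}\geq\max(2k',\sqrt{D'})$. By Chernoff's bound, outside an event
of probability $2e^{-c\sqrt D}$ this number is at least $k'$ and
$\|z\|^2\leq2D'$. Also $k'\geq k/2$ and $D'/k'\geq D/k\geq13\sqrt{D/g}$. So
outside that event, the sum $\sigma^2$ of the $k'$ largest $|\xi_\alpha|^2$
satisfies
\[
\sigma^2\geq\frac{k'\log(D'/k')}{4D'}\geq\frac{g\log(eD/g)}{416\,\delta'D}\,.
\]

Let $\mathscr{K}$ be the span of $\phi_1$ and the corresponding $k'$ basis
vectors. Let $A$ be the compression of $P-q$ to $\mathscr{K}$. Then
\[
\|A\|^2\geq\|A\phi_1\|^2=(\lambda-q)^2+\lambda(1-\lambda)\sigma^2\,.
\]
If $|\lambda-q|\geq q/2$, this gives $\|A\|\geq2\varepsilon q$. Otherwise
$\lambda(1-\lambda)\geq q/8$, and the assumption on $d$ with $c\leq10^{-5}$
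again gives $\|A\|\geq2\varepsilon q$.

Assign the energies $0,1,\ldots,\mu-1$, each $g$ times, to the $k$ basis
vectors in $\mathscr{K}$. Assign distinct larger energies to the others. This
defines $H\in\class_g$. Let $\psi_0\in\mathscr{K}$ be a normalized
eigenvector of $A$ with eigenvalue $\pm\|A\|$. Then $\psi_t$ stays in
$\mathscr{K}$ and has period $2\pi$. If $t$ is within $1/(4\mu)$ of a
multiple of $2\pi$, then $\|\psi_t-\psi_0\|\leq1/4$, and so
\[
\bigl|\|P\psi_t\|^2-q\bigr|=|\scp{\psi_t}{A|\psi_t}|
\geq\|A\|/2\geq\varepsilon q\,.
\]
These times have density $1/(4\pi\mu)\geq13\delta'/(4\pi)>\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
That (ii) implies (i) follows from Theorem~\ref{thm:qet}. Suppose that (ii)
fails. Then there is $0<a<1$ such that, along a subsequence, the infimum in
\eqref{kappa} for the set $\V$ of eigenvectors of $\class^{(D)}$ is at least
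$aD$. With $\eta^2=a/2$ we get $\log\cov(\V,\eta)\geq aD/2$. Let $\V'$ be a
maximal subset of $\V$ whose elements have mutual distances greater than
$\eta$ for all choices of phases. It is finite and has at least $e^{aD/2}$
elements.

Let $G$ be a standard Gaussian vector in the space of traceless self-adjoint
operators with the Hilbert--Schmidt inner product. For distinct
$v,v'\in\V'$,
\[
\EEE\bigl(\scp{v}{G|v}-\scp{v'}{G|v'}\bigr)^2
=2-2|\scp{v}{v'}|^2\geq2-2|\scp{v}{v'}|>\eta^2\,.
\]
Sudakov's inequality \cite[Section~7.4]{Ver18} states that $k$ centered,
jointly Gaussian variables with mutual $L^2$ distances at least $\eta$ have
expected maximum at least $c\eta\sqrt{\log k}$. Hence
\be\label{sudakov}
\EEE\max_{v\in\V'}\scp{v}{G|v}\geq ca\sqrt D\,.
\ee

Put $M=\EEE\max_{v\in\V'}\|Pv\|^2$. For fixed $G\neq0$, the operator
$q(1+G/\|G\|)$ has trace $d$ and eigenvalues in $[0,1]$. It is therefore a
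convex combination of projections of rank $d$. Conjugating it by an
independent Haar unitary $W$ and using convexity of the maximum, we obtain
\[
q+\frac{q}{\|G\|}\,\EEE_W\max_{v\in\V'}\scp{v}{W^*GW|v}\leq M\,.
\]
Multiply by $\|G\|/q$ and average over $G$. The operator $W^*GW$ has the same
law as $G$, and $\EEE\|G\|\leq C\sqrt D$ \cite[Section~4.4]{Ver18}. So
\eqref{sudakov} yields $M\geq q(1+2\varepsilon)$, where $\varepsilon=c'a$
with a universal $0<c'<1$.

Since $\|Pv\|^2\leq1$, it follows that
$\max_{v\in\V'}\|Pv\|^2\geq q(1+\varepsilon)$ with probability at least
$q\varepsilon\geq\gamma\varepsilon$. A maximizing $v$ is an eigenvector of
some $H\in\class^{(D)}$, so on this event the state $\psi_0=v$ violates
\eqref{normal} at all times. Thus (i) fails for $\delta<\gamma\varepsilon$.
\end{proof}

\appendix

\section{Entropy of the Two Classes of Hamiltonians}
\label{sec:entropy}

We prove Proposition~\ref{prop:examples}. Recall that for $\eta\leq1$ the
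unit sphere of $\mathbb{C}^g$ has an $\eta$-net with at most $(3/\eta)^{2g}$
points \cite[Section~4.2]{Ver18}.

\medskip\noindent(a) Every eigenvector lies in the span of $g$ of the
$\phi_\alpha$. Hence $\cov(\V,\eta)\leq\binom Dg(3/\eta)^{2g}$. The choice
$\eta=\sqrt{g/D}$ gives
\[
\kappa(\class_g)\leq\log D+g+g\log(eD/g)+g\log(9D/g)\,.
\]
The function $g\log(eD/g)$ increases on $[1,D]$ and so dominates $\log D$.
This proves (a).

\medskip\noindent(b) We use Warren's theorem \cite{War68} in the form of
\cite[Corollary~2.1]{GJ95}: a list of $M\geq k$ real polynomials of degree at
most $D$ in $k$ variables takes at most $(8eDM/k)^k$ sign patterns in
$\{-,0,+\}^M$.

Parametrize the vector space linearly as $H(x)$, $x\in\mathbb{R}^p$, and fix
$1\leq\mu\leq g$. Let $a(x,E)$ be the coefficient of $z^\mu$ in
$\det(z+E-H(x))$. Let $A(x,E)$ be the coefficient of $z^{\mu-1}$ in the
adjugate matrix of $z+E-H(x)$. These are polynomials of degree at most $D$ in
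$p+1$ real variables, and $a$ is real. Suppose that $E$ is an eigenvalue of
$H(x)$ of multiplicity $\mu$, with eigenprojection $\Pi$. Then the
determinant is $az^\mu+O(z^{\mu+1})$ with $a\neq0$, and
$(z+E-H(x))^{-1}=\Pi/z+O(1)$. Therefore $\Pi=A/a$.

Consider the polynomials
\[
a\,,\qquad\mathrm{Re}\,A_{\alpha\beta}-sa\,,\qquad
\mathrm{Im}\,A_{\alpha\beta}-sa\,,
\]
where $s$ runs through the multiples of $D^{-2}$ in $[-1,1]$. There are
$1+2D^2(2D^2+1)\geq p+1$ of them, so they take at most $D^{Cp}$ sign
patterns. If two eigenprojections of rank $\mu$ give the same pattern, then
the real and imaginary parts of their entries differ by at most $D^{-2}$. The
projections then differ by at most $\sqrt2/D$ in norm.

For each $\mu\leq g$ and each pattern that occurs, select one eigenprojection
and a $1/D$-net of the unit sphere of its range. Every normalized eigenvector
is within $2\sqrt2/D$ of one of these spheres. Hence
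$\cov(\V,4/D)\leq gD^{Cp}(3D)^{2g}$, which proves (b).\qed

\end{document}
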